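\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{facts}[thm]{Facts}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\CAR}{CAR}
\DeclareMathOperator{\GICAR}{GICAR}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RG}{\mathsf{RG}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\AG}{\mathsf{AG}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\op}{^{\mathrm{op}}}

\begin{document}
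\title{Uncappable morphisms and the GICAR embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jones and Penneys proved that the rectangular GICAR category acts faithfully on the relative tensor powers of any II$_1$-factor bimodule $L^2(A)\oplus K$ with $K\neq(0)$.
This covers proper subfactors of every index.
We give a shorter proof.
A smallest non-zero morphism in the kernel of a functor is killed by all caps and cups, so it is a multiple of one particular projection $p_n$.
On the bimodule side, $p_n$ projects onto the non-zero bimodule $\bigotimes_A^nK$.
The same argument identifies the category with the planar rook category, and its endomorphism algebras with the GICAR algebras.
We also give a direct construction of the annular action for extremal bimodules.
\end{abstract}

\section{Introduction}

\subsection{Centralizer algebras at infinite index}

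The Jones projections of a finite index II$_1$-subfactor $A_0\subset A_1$ generate Temperley-Lieb algebras inside its standard invariant \cite{Jon83}.
At infinite index, the Jones tower $(A_n)_{n\geq0}$ can still be built \cite{EN96}, but only every second step carries a trace-preserving conditional expectation, and so only the odd Jones projections remain \cite{Bur11}.

Penneys \cite{Pen13} defined a standard invariant for an arbitrary Hilbert bimodule $H$ over a II$_1$-factor $A$.
With $H^n=\bigotimes^n_AH$ and $H^0=L^2(A)$, its underlying spaces are
$$
\cQ_n=\End_{A-A}(H^n)
\qquad\text{and}\qquad
\cP_n=\{\xi\in H^n\mid a\xi=\xi a\text{ for all }a\in A\}.
$$
A subfactor corresponds to $A=A_0$ and $H=L^2(A_1)$, and then $\cQ_n\cong A_0'\cap A_{2n}$.

\subsection{The embedding theorem}

Jones and Penneys \cite{JP15} found a substitute for the Temperley-Lieb category which is present at every index.
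This is the rectangular GICAR category $\RG$, which has objects $[n]$ for $n\geq0$ and is generated by isometries $\alpha_i:[n]\to[n+1]$ (see Definition \ref{defn:RG}).

Suppose $H=L^2(A)\oplus K$ for a non-zero $A-A$ bimodule $K$, as is the case for every proper subfactor.
Let $v:L^2(A)\to H$ be the inclusion, and put
$$
\fa_i=\id_{i-1}\otimes_Av\otimes_A\id_{n+1-i}:H^n\longrightarrow H^{n+1}
\qquad(1\leq i\leq n+1).
$$
The purpose of this article is to give a short proof of their main theorem.

\begin{thm}[{\cite[Theorems 1.4, 6.3, and 6.18]{JP15}}]\label{thm:Main}
The assignments $[n]\mapsto H^n$ and $\alpha_i\mapsto\fa_i$ define a faithful $*,\otimes$-functor $\Phi$ from $\RG$ to the category of $A-A$ bimodules.
\end{thm}

Nothing is assumed about the left or right von Neumann dimension of $H$.
The \underline{odd Jones projections} of $H$ are defined by $e_{2i-1}=\fa_i\fa_i^*\in\cQ_n$ for $1\leq i\leq n$.
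We write $G_n$ for the gauge-invariant CAR algebra of an $n$-dimensional Hilbert space.

\begin{thm}[{\cite[Theorems 1.2 and 1.3]{JP15}}]\label{thm:Tower}
The functor $\Phi$ restricts to an embedding of towers $(G_n)\hookrightarrow(\cQ_n)$.
The image of $G_n$ is the unital algebra generated by the odd Jones projections and the partial isometries $\fa_i\fa_j^*$, which implement the equivalences $e_{2i-1}\sim e_{2j-1}$.
In particular, $\dim(\cQ_n)\geq\binom{2n}{n}$, and $\cQ_n$ is nonabelian for $n\geq2$.
\end{thm}

We also reprove the companion result for the annular GICAR category $\AG$, under the extremality hypothesis used in \cite[Section 6.2]{JP15}.

\begin{thm}[{\cite[Theorem 6.26]{JP15}}]\label{thm:Annular}
If $H$ is extremal, then $\AG$ has a $*$-representation on $(\cP_n)_{n\geq0}$ in which $\alpha_i$ acts as $\fa_i$ and the rotation $\tau$ acts as the Burns rotation.
\end{thm}

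\subsection{The proof and earlier work}

The proof of Theorem \ref{thm:Main} in \cite{JP15} shows that words in a standard form act by linearly independent operators.
It uses the inequality $\dim_{A-}(K)\dim_{-A}(K)\geq1$ to find a vector in $K$ whose $A$-valued norm is $1$, builds a pair of test vectors for each word, and then inducts on word length.
Separate arguments identify $\RG$ with the planar rook category and its endomorphism algebras with the $G_n$.
The second of these relies on a presentation of $G_n$ due to Connes and Evans \cite{CE89}, who found the embedding at finite index.

We replace these arguments by one criterion (Theorem \ref{thm:Criterion}):
\begin{quote}
\emph{A linear functor on $\RG$ is faithful as soon as it kills none of the projections $p_n=\prod_{i=1}^n(1-\alpha_i\alpha_i^*)$.}
\end{quote}
Its proof uses no basis, no uniqueness of standard forms, and no dimension count.
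In each of our three applications, $p_n$ becomes the $n$-th tensor power of a non-zero projection.
For bimodules, the only analytic input is that a factor acts faithfully on its non-zero modules.

The idea behind the criterion is borrowed from the Temperley-Lieb category, where a morphism killed by all caps and cups is a multiple of a Jones-Wenzl idempotent.
The ideals of that category were classified by Goodman and Wenzl \cite{GW02}; see \cite[Section 3.3]{Cou18} for an approach through such morphisms, and \cite{AS25} for faithfulness deduced from a description of ideals in a related category.
The projections $p_n$ are tensor powers of Bigelow's dotted strand \cite{Big12}.
They appear in \cite{JP15} as lowest weight vectors, and it is also noted there that the binomial expansion of $(L^2(A)\oplus K)^{\otimes n}$ gives a copy of $G_n$ in $\cQ_n$.
The algebraic statements of Section \ref{sec:Models} are known; besides \cite{JP15}, see \cite{FHH09} for the planar rook algebras, \cite{Hu19} for a presentation of the planar rook category, and \cite[Section 4A]{FST25} for its action on tensor powers of a two-dimensional space.

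\subsection{Outline}

Section \ref{sec:RG} defines $\RG$ and proves the criterion.
Section \ref{sec:Models} applies it to diagrams and to Fock space.
Section \ref{sec:Bimodules} applies it to bimodules, which proves Theorems \ref{thm:Main} and \ref{thm:Tower}.
Section \ref{sec:Annular} treats the annular category, and the earlier sections do not depend on it.
No result of \cite{JP15} is used in our proofs.
Numbered references to that article are to its arXiv version.

\section{The rectangular GICAR category}\label{sec:RG}

\begin{nota}
Categories and functors are $\C$-linear.
We write $\mathsf{C}(m,n)$ for the space of morphisms $[m]\to[n]$ in $\mathsf{C}$, and $\mathsf{C}_n=\mathsf{C}(n,n)$.
Associators and unitors are suppressed.
\end{nota}

\subsection{Generators and relations}

\begin{defn}\label{defn:RG}
The \underline{rectangular GICAR category} $\RG$ is the involutive category with objects $[n]$ for $n\geq0$, generated by morphisms $\alpha_i:[n]\to[n+1]$ for $1\leq i\leq n+1$, subject to
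\begin{align}
\alpha_i\alpha_{j-1}&=\alpha_j\alpha_i\quad\text{if }i<j,
\tag{R1}\label{rel:R1}\\
\alpha_i^*\alpha_j&=
\begin{cases}
\alpha_{j-1}\alpha_i^*&\text{if }i<j\\
\id&\text{if }i=j\\
\alpha_j\alpha_{i-1}^*&\text{if }i>j.
\end{cases}
\tag{R2}\label{rel:R2}
\end{align}
We call the $\alpha_i$ \underline{cups} and the $\alpha_i^*$ \underline{caps}.
In $\RG_n$, we set
$$
q_i=\alpha_i\alpha_i^*\quad(1\leq i\leq n)
\qquad\text{and}\qquad
p_n=(1-q_1)\cdots(1-q_n),
$$
with $p_0=\id_{[0]}$.
\end{defn}

\begin{rem}
In Relation ($\AG2$) of \cite{JP15}, the shifted indices are misprinted as $j+1$ and $i+1$.
The tangles and operators considered there satisfy \eqref{rel:R2}.
That article also introduces $\RG$ as a subcategory of $\AG$, and Remark \ref{rem:Subcategory} shows that this gives the same category.
\end{rem}

\begin{ex}\label{ex:Isometry}
Let $X$ be an object of an involutive tensor category, and let $v:\mathbf{1}\to X$ satisfy $v^*v=\id$.
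The maps
$$
v_i=\id_{i-1}\otimes v\otimes\id_{n+1-i}:X^{\otimes n}\longrightarrow X^{\otimes(n+1)}
$$
satisfy \eqref{rel:R1} and \eqref{rel:R2}.
Indeed, the case $i=j$ of \eqref{rel:R2} is $v^*v=\id$, and the other relations are instances of the interchange law for maps acting on different tensor legs.
So there is a $*$-functor $F_v$ on $\RG$ with $F_v([n])=X^{\otimes n}$ and $F_v(\alpha_i)=v_i$.
Since $F_v(q_i)$ is $vv^*$ acting on the $i$-th leg,
\begin{equation}\label{eq:TensorPower}
F_v(p_n)=(1-vv^*)^{\otimes n}.
\end{equation}
\end{ex}

\subsection{A criterion for faithfulness}

\begin{lem}\label{lem:Corner}
The space $p_n\RG(m,n)p_m$ is $\C p_n$ if $m=n$, and is $(0)$ otherwise.
\end{lem}
\begin{proof}
The $q_i$ are projections by \eqref{rel:R2}.
They commute, because for $i<j$ the product
$$
q_iq_j=\alpha_i\alpha_{j-1}\alpha_i^*\alpha_j^*=\alpha_jq_i\alpha_j^*
$$
is self-adjoint.
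Thus $p_n$ is a projection.
As $q_i\alpha_i=\alpha_i$, we get $p_n\alpha_i=0$ and $\alpha_i^*p_n=0$ for $1\leq i\leq n$.

By \eqref{rel:R2}, any word in the cups and caps can be rewritten with all cups to the left of all caps.
Unless the resulting word $w$ is empty, it has a cup at its left end or a cap at its right end, and then $p_nwp_m=0$.
The empty word occurs only for $m=n$, and it contributes $p_n$.
\end{proof}

\begin{thm}\label{thm:Criterion}
If $F$ is a functor on $\RG$ such that $F(p_n)\neq0$ for all $n\geq0$, then $F$ is faithful.
\end{thm}
\begin{proof}
Suppose not, and choose a non-zero $x\in\RG(m,n)$ with $F(x)=0$ and $m+n$ minimal.
The morphisms $\alpha_i^*x\in\RG(m,n-1)$ and $x\alpha_j\in\RG(m-1,n)$ are also killed by $F$.
By minimality they all vanish, i.e., $x$ is \underline{uncappable}.
Hence $q_ix=0$ and $xq_j=0$ for all $i,j$, so $x=p_nxp_m$.
By Lemma \ref{lem:Corner}, $x$ is a non-zero multiple of $p_n$, which contradicts $F(p_n)\neq0$.
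\end{proof}

\section{Planar rook diagrams and fermions}\label{sec:Models}

\subsection{The planar rook category}

\begin{defn}
A \underline{planar rook diagram} $[m]\to[n]$ is an order-preserving bijection from a subset of $\{1,\dots,m\}$ onto a subset of $\{1,\dots,n\}$.
It is drawn with through strings joining the matched points, caps on the unmatched points of the source, and cups on the unmatched points of the target.
These diagrams form a basis for the morphisms of the \underline{planar rook category} $\RP$.
Composition is composition of partial maps, the adjoint of a diagram is its inverse, and the tensor product is horizontal juxtaposition.
\end{defn}

\begin{prop}\label{prop:Rook}
Let $u\in\RP(0,1)$ be the diagram consisting of one cup.
Then $F_u:\RG\to\RP$ is an isomorphism of involutive categories.
\end{prop}
\begin{proof}
We have $u^*u=\id_{[0]}$, so Example \ref{ex:Isometry} applies.
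Every diagram is obtained by first applying its caps and then its cups, one at a time, so $F_u$ is full.
By \eqref{eq:TensorPower}, $F_u(p_n)$ is a signed sum of $2^n$ distinct diagrams, so $F_u$ is faithful by Theorem \ref{thm:Criterion}.
\end{proof}

\begin{rem}\label{rem:Tensor}
As in \cite{JP15}, we give $\RG$ the tensor product of $\RP$, so that $\id_k\otimes\alpha_i\otimes\id_\ell=\alpha_{k+i}$.
The maps $v_i$ of Example \ref{ex:Isometry} obey the same rule.
Therefore $F_v(\id_k\otimes x\otimes\id_\ell)=\id_k\otimes F_v(x)\otimes\id_\ell$ for cups and caps $x$, and hence for all $x$.
Since $x\otimes y=(x\otimes\id)(\id\otimes y)$, every $F_v$ is a $*,\otimes$-functor.
\end{rem}

\subsection{The GICAR algebras}

We recall the usual description of the GICAR tower (see \cite[Section III.5]{Dav96}).

\begin{facts}
Let $\cH_n$ have orthonormal basis $\xi_1,\dots,\xi_n$.
\begin{enumerate}[(1)]
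\item
The Fock space $\cF_n=\bigoplus_k\Lambda^k\cH_n$ has orthonormal basis $\xi_I=\xi_{i_1}\wedge\cdots\wedge\xi_{i_k}$, where $I=\{i_1<\cdots<i_k\}\subseteq\{1,\dots,n\}$.
The creation operators $a_i=\xi_i\wedge(\,\cdot\,)$ generate $\CAR(\cH_n)=B(\cF_n)$ as a $*$-algebra.
\item
The gauge action of $z\in U(1)$ is implemented by $z^k$ on $\Lambda^k\cH_n$, so its fixed point algebra is
$$
G_n=\GICAR(\cH_n)=\bigoplus_{k=0}^nB(\Lambda^k\cH_n)\cong\bigoplus_{k=0}^nM_{\binom nk}(\C).
$$
\item
Let $\epsilon_0,\epsilon_1$ be the standard basis of $\C^2$.
Identify $\cF_n$ with $(\C^2)^{\otimes n}$ by sending $\xi_I$ to the simple tensor with $\epsilon_1$ in the legs belonging to $I$ and $\epsilon_0$ in the others.
Then
$$
a_i=Z^{\otimes(i-1)}\otimes c\otimes1^{\otimes(n-i)},
$$
where $Z\epsilon_s=(-1)^s\epsilon_s$, $c\epsilon_0=\epsilon_1$, and $c\epsilon_1=0$.
In particular, the inclusion $G_n\subset G_{n+1}$ is $x\mapsto x\otimes1$.
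\end{enumerate}
\end{facts}

Let $\Theta$ be the functor which Example \ref{ex:Isometry} attaches to the isometry $\C\to\C^2$ given by $1\mapsto\epsilon_1$.

\begin{prop}\label{prop:Fock}
The functor $\Theta$ is faithful, and it restricts to an isomorphism of towers $(\RG_n)\cong(G_n)$ satisfying
\begin{equation}\label{eq:Generators}
\Theta(q_i)=a_ia_i^*
\qquad\text{and}\qquad
\Theta\big(\alpha_i\alpha_{i+1}^*(1-q_i)\big)=a_ia_{i+1}^*.
\end{equation}
Moreover, the $\alpha_i\alpha_j^*$ generate $\RG_n$ as a unital algebra.
\end{prop}
\begin{proof}
By \eqref{eq:TensorPower}, $\Theta(p_n)$ is the projection onto the vacuum $\epsilon_0^{\otimes n}$, so $\Theta$ is faithful by Theorem \ref{thm:Criterion}.
Cups and caps preserve the number of legs equal to $\epsilon_0$, so $\Theta(\RG_n)\subseteq G_n$.
By Remark \ref{rem:Tensor}, $\Theta$ respects the inclusions $x\mapsto x\otimes\id_1$.

Both sides of the first formula in \eqref{eq:Generators} project the $i$-th leg onto $\epsilon_1$.
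Both sides of the second act only on legs $i$ and $i+1$, where they send $\epsilon_0\otimes\epsilon_1$ to $\epsilon_1\otimes\epsilon_0$ and kill the other three basis vectors.

Together with $1$, the $a_ia_i^*$ generate all operators which are diagonal in the basis $(\xi_I)$.
Any two subsets of the same size are connected by adjacent transpositions, so adding the $a_ia_{i+1}^*$ and their adjoints produces every matrix unit of $G_n$.
Thus $\Theta$ maps the unital algebra generated by the $\alpha_i\alpha_j^*$ onto $G_n$, which proves the remaining claims.
\end{proof}

\begin{rem}
By construction, this isomorphism carries the action of $\RG_n$ on $(\C^2)^{\otimes n}$ to the Fock representation of $G_n$.
Its inverse is the map of \cite[Theorem 4.4]{JP15}, up to the automorphism $a_j\mapsto(-1)^ja_j$.
\end{rem}

\section{Representations on bimodules}\label{sec:Bimodules}

\subsection{Hilbert bimodules}

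We use the following standard facts about the relative tensor product (see \cite[Section 2]{Pen13}).

\begin{facts}\label{facts:Bimodules}
Let $X$ and $Y$ be Hilbert $A-A$ bimodules.
\begin{enumerate}[(1)]
\item
Under $\otimes_A$, the Hilbert $A-A$ bimodules and bounded bimodule maps form an involutive tensor category with unit $L^2(A)$.
\item
A vector $b\in X$ is \underline{right bounded} if $\widehat a\mapsto ba$ extends to a bounded map $L(b):L^2(A)\to X$.
Such vectors are dense in $X$, and $\langle b|b'\rangle_A=L(b)^*L(b')$ lies in $A$.
\item
For right bounded $b,b'\in X$ and any $\eta,\eta'\in Y$, the inner product of $X\otimes_AY$ is given by $\langle b'\otimes\eta',b\otimes\eta\rangle=\langle\langle b|b'\rangle_A\,\eta',\eta\rangle$.
\end{enumerate}
\end{facts}

\begin{lem}\label{lem:Nonzero}
If $X$ and $Y$ are non-zero, then so is $X\otimes_AY$.
\end{lem}
\begin{proof}
Take a non-zero right bounded $b\in X$.
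Since $A$ is a factor, it acts faithfully on $Y$, so the non-zero positive element $\langle b|b\rangle_A$ satisfies $\|b\otimes\eta\|^2=\langle\langle b|b\rangle_A\,\eta,\eta\rangle>0$ for some $\eta\in Y$.
\end{proof}

\subsection{The rectangular representation}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Let $\Phi=F_v$ for the inclusion $v:L^2(A)\to H$.
This is a $*,\otimes$-functor by Remark \ref{rem:Tensor}.
By \eqref{eq:TensorPower}, $\Phi(p_n)$ is the projection onto $\bigotimes^n_AK\subseteq H^n$, which is non-zero by Lemma \ref{lem:Nonzero}.
So $\Phi$ is faithful by Theorem \ref{thm:Criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Tower}]
By Theorem \ref{thm:Main} and Proposition \ref{prop:Fock}, $\Phi\circ\Theta^{-1}:G_n\to\cQ_n$ is an injective unital $*$-homomorphism.
It commutes with tensoring on the right by the identity, and its image is generated by the $\fa_i\fa_j^*$.
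Since the $\fa_i$ are isometries, $\fa_i\fa_j^*$ is a partial isometry from $e_{2j-1}$ to $e_{2i-1}$.
Finally, $G_n$ has dimension $\sum_k\binom nk^2=\binom{2n}n$, and it has the summand $M_n(\C)$ for $n\geq1$.
\end{proof}

\begin{rem}
For a proper subfactor $A_0\subset A_1$, take $K=L^2(A_1)\ominus L^2(A_0)$.
Through the identification $\cQ_n\cong A_0'\cap A_{2n}$ given by the multistep basic construction \cite{EN96,Bur11}, Theorem \ref{thm:Tower} becomes a statement about the higher relative commutants.
The name of the projections $e_{2i-1}$ reflects the fact that they then correspond to Burns' odd Jones projections \cite[Proposition 5.11]{JP15}.
\end{rem}

\begin{rem}
The trace on $A$ plays no real role.
If we take bounded right $A$-linear maps $L^2(A)\to X$ in place of right bounded vectors, the same proof works for a factor of any type.
Over an arbitrary von Neumann algebra, it shows that $\Phi$ is faithful exactly when all tensor powers of $K$ are non-zero.
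\end{rem}

\section{The annular GICAR category}\label{sec:Annular}

\subsection{Adding the rotation}

\begin{defn}
The \underline{annular GICAR category} $\AG$ is obtained by adding to the presentation of $\RG$ a unitary $\tau\in\AG_n$ for each $n$, with $\tau=\id$ on $[0]$, $\tau^n=\id$ on $[n]$, and
\begin{equation}\tag{R3}\label{rel:R3}
\alpha_{i+1}^*\tau=\tau\alpha_i^*:[n+1]\longrightarrow[n]\qquad(1\leq i\leq n).
\end{equation}
Taking adjoints, this relation is equivalent to $\alpha_{i+1}\tau=\tau\alpha_i$.
\end{defn}

\begin{rem}\label{rem:Subcategory}
The functor $\Theta$ extends to $\AG$ by letting $\tau$ move the last leg of $(\C^2)^{\otimes n}$ to the front.
Since $\Theta$ is faithful on $\RG$, so is the natural functor $\RG\to\AG$.
Hence $\RG$ is the subcategory of $\AG$ generated by the cups and caps.
\end{rem}

\subsection{The Burns rotation}

\begin{nota}
A vector $b\in H$ is \underline{left bounded} if $\widehat a\mapsto ab$ extends to a bounded map $R(b):L^2(A)\to H$.
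Let $H^\circ$ be the $A-A$ bimodule of vectors which are both left and right bounded.
It is dense in $H$ \cite[Lemma 1.2.2]{Pop86}, and simple tensors of its elements span a dense subspace of $H^n$.
For $b\in H^\circ$, we write $R_b=\id_{n-1}\otimes_AR(b):H^{n-1}\to H^n$ for the map $\eta\mapsto\eta\otimes b$.

The commutants of the right and left actions of $A$ on $H$ carry canonical normal, faithful, semifinite traces $\Tr$ and $\Tr\op$ respectively, which satisfy
$$
\Tr(L(b)L(b)^*)=\|b\|^2=\Tr\op(R(b)R(b)^*)\qquad(b\in H^\circ).
$$
The bimodule $H$ is \underline{extremal} if $\Tr=\Tr\op$ on the positive cone of $\cQ_1$.
\end{nota}

The next result is due to Burns \cite{Bur11} for subfactors and to Penneys \cite{Pen13} in general, and it is quoted in \cite{JP15}.
They obtain $\rho$ as a sum $\sum_\beta L_\beta R_\beta^*$ of creation and annihilation operators over a module basis.
Our proof is a finite version of that formula, which needs no basis and no convergence argument for the sum.

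\begin{prop}\label{prop:Rotation}
Suppose $H$ is extremal and $n\geq1$.
There is a unique unitary $\rho$ on $\cP_n$, the \underline{Burns rotation}, such that
\begin{equation}\label{eq:Rotation}
\langle b\otimes\eta,\rho\xi\rangle=\langle\eta\otimes b,\xi\rangle
\qquad(\xi\in\cP_n,\ b\in H^\circ,\ \eta\in H^{n-1}).
\end{equation}
Moreover, $\rho^n=\id$.
\end{prop}
\begin{proof}
Fix $\xi\in\cP_n$.
We first show that for $\beta_1,\dots,\beta_r\in H^\circ$,
\begin{equation}\label{eq:Bessel}
\sum_iL(\beta_i)L(\beta_i)^*\leq1
\quad\Longrightarrow\quad
\sum_i\|R_{\beta_i}^*\xi\|^2\leq\|\xi\|^2.
\end{equation}
Consider the normal positive functional $\varphi(x)=\langle(\id_{n-1}\otimes_Ax)\xi,\xi\rangle$ on $A'\cap B(H)$, and let $h$ be its density with respect to $\Tr\op$.
Since $\xi u=u\xi$ for every unitary $u\in A$, the functional $\varphi$ is invariant under conjugation by the right action of $u$.
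So $h$ is affiliated with $\cQ_1$, and $h_k=h\,1_{[0,k]}(h)$ lies in $\cQ_1$.
For $\beta\in H^\circ$ we have $h_k^{1/2}R(\beta)=R(h_k^{1/2}\beta)$ and $h_k^{1/2}L(\beta)=L(h_k^{1/2}\beta)$, so
$$
\|R_\beta^*\xi\|^2=\varphi(R(\beta)R(\beta)^*)=\lim_k\|h_k^{1/2}\beta\|^2=\lim_k\Tr\big(h_k^{1/2}L(\beta)L(\beta)^*h_k^{1/2}\big).
$$
Summing over the $\beta_i$ and using extremality gives
$$
\sum_i\|R_{\beta_i}^*\xi\|^2\leq\lim_k\Tr(h_k)=\lim_k\Tr\op(h_k)=\varphi(1)=\|\xi\|^2,
$$
which proves \eqref{eq:Bessel}.

Now take any $b_1,\dots,b_r\in H^\circ$, $\eta_1,\dots,\eta_r\in H^{n-1}$, and $t>0$.
Let $L$ be the row operator $(L(b_1),\dots,L(b_r))$, and put
$$
g=L^*L+t\in M_r(A),\qquad
\beta_j=\sum_ib_i(g^{-1/2})_{ij},\qquad
\eta_j'=\sum_i(g^{1/2})_{ji}\eta_i.
$$
Then $\sum_jL(\beta_j)L(\beta_j)^*=Lg^{-1}L^*\leq1$.
Centrality of $\xi$ gives $\langle a\eta\otimes b,\xi\rangle=\langle\eta\otimes ba,\xi\rangle$ for $a\in A$, and therefore
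$$
\sum_i\langle\eta_i\otimes b_i,\xi\rangle=\sum_j\langle\eta'_j\otimes\beta_j,\xi\rangle=\sum_j\langle\eta_j',R_{\beta_j}^*\xi\rangle.
$$
By the Cauchy-Schwarz inequality, \eqref{eq:Bessel}, and Facts \ref{facts:Bimodules}(3),
$$
\Big|\sum_i\langle\eta_i\otimes b_i,\xi\rangle\Big|^2
\leq\|\xi\|^2\sum_j\|\eta_j'\|^2
=\|\xi\|^2\Big(\Big\|\sum_ib_i\otimes\eta_i\Big\|^2+t\sum_i\|\eta_i\|^2\Big).
$$
Letting $t\to0$, we see that \eqref{eq:Rotation} defines a unique vector $\rho\xi\in H^n$, and that $\|\rho\xi\|\leq\|\xi\|$.
This vector is central, because for $a\in A$,
$$
\langle ab\otimes\eta,\rho\xi\rangle=\langle\eta\otimes ab,\xi\rangle=\langle\eta a\otimes b,\xi\rangle=\langle b\otimes\eta a,\rho\xi\rangle.
$$
Applying \eqref{eq:Rotation} $n$ times to simple tensors gives $\rho^n=\id$, and a contraction of finite order is unitary.
\end{proof}

\subsection{The annular representation}

\begin{proof}[Proof of Theorem \ref{thm:Annular}]
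Bimodule maps preserve central vectors, so $\Phi$ restricts to a $*$-representation of $\RG$ on $(\cP_n)_{n\geq0}$.
Send $\tau$ to $\rho$, with $\rho=\id$ on $\cP_0$.
By Proposition \ref{prop:Rotation}, only \eqref{rel:R3} is left to check.
The map $\fa_i$ inserts the vector $\zeta=v\widehat1\in H^\circ$ as the $i$-th leg.
So for $\xi\in\cP_{n+1}$, $b_1,\dots,b_n\in H^\circ$, and $1\leq i\leq n$, two applications of \eqref{eq:Rotation} give
\begin{align*}
\langle\fa_{i+1}(b_1\otimes\cdots\otimes b_n),\rho\xi\rangle
&=\langle\fa_i(b_2\otimes\cdots\otimes b_n\otimes b_1),\xi\rangle\\
&=\langle b_1\otimes\cdots\otimes b_n,\rho\,\fa_i^*\xi\rangle.
\end{align*}
Hence $\fa_{i+1}^*\rho=\rho\,\fa_i^*$.
\end{proof}

\end{document}
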